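# A Short Proof for Motion Planning of Unit-Ball Robots with Revolving Areas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solomon and Halperin gave a complete and efficient motion-planning algorithm for $m$ labeled unit-ball robots in $\mathbb{R}^d$ whose start and target positions have possibly overlapping revolving areas. We give a short proof of their theorem. A parked robot gives way to the moving robot by first sliding to the center of its own revolving area and then letting itself be pushed. A few applications of the triangle inequality show that this rule causes no collisions. We recover their bounds on running time and combinatorial complexity, including the $O(n^2m+m(m+n)\log(m+n))$ time bound for discs among polygonal obstacles of complexity $n$. The same rule keeps the total path length within a constant factor of the length of the initial paths, in every fixed dimension.

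## 1 Introduction

In labeled multi-robot motion planning, every robot must reach its own target without hitting an obstacle or another robot. A *decoupled* algorithm plans for each robot separately and then repairs the conflicts. For unit balls, such a repair is always possible when each start and target position has a *revolving area*, a surrounding ball of radius 2 in which a parked robot can step aside. Revolving areas may overlap, so the difficulty is to keep the robots that step aside from hitting one another.

### 1.1 Previous Work

The general problem is intractable [5,9], and efficient algorithms for many discs rely on separation assumptions; see [1,8] for the unlabeled case.

Revolving areas were introduced by Solomon and Halperin [7]. In their algorithm the moving robot stops whenever it enters or leaves an occupied revolving area. During the stop, the occupant travels to or from the far side of that area. Their correctness proof has a law-of-cosines computation for two robots that have already retreated, and a six-case coordinate analysis for a robot that is still on its way [7, Lemma 3 and Proposition 1]. The stops require a reparametrization of time, and they add a term to the path length that can grow with the number of obstacles.

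Agarwal, Geft, Halperin and Taylor [2] obtained a constant-factor approximation of the total length in the plane. They make the position of a parked robot a continuous function of the position of the moving robot, and we adopt this idea. Their function distinguishes "sector type" from "intersection type" retractions, and their length analysis combines local and global arguments.

More recently, Farhana, Filtser and Goldshtein [4] cleared paths in the plane by motions defined along rays from the moving robot. They work under different separation assumptions; their labeled result requires every position to be at distance at least 2 from the obstacles.

### 1.2 Contribution

We reprove Theorems 1 and 2 of [7], the general theorem in $\mathbb{R}^d$ and its planar specialization. The new ingredient is the retraction of Definition 1 and its analysis. One proposition, with four cases of a line or two each, replaces both collision arguments of [7]. It needs no coordinates, angles or planarity, and the moving robot never stops.

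The retraction is also 1-Lipschitz. This immediately improves the length bound of [7] to a constant factor, and extends the approximation guarantee of [2] to every fixed dimension.

**Remark** The overall scheme, the detours of Section 2.4 and the shortcut idea in Lemma 4 come from [7]. We prove everything we use from there. The only external results are three classical planar algorithms, stated in Section 3 and needed only for Theorem 2. We do not revisit the separate result of [7] on the hardness of ordering the robots.

## 2 Algorithmic Framework

### 2.1 Preliminaries and Assumptions

Fix $d\geqslant2$. Let $\mathcal W\subseteq\mathbb R^d$ be a polyhedral workspace of complexity $n$, and let $\mathcal O$ be its complement. Robots are open unit balls, located by their centers. The *free space* is $\mathcal F=\{x:\operatorname{dist}(x,\mathcal O)\geqslant1\}$. Robot $r_i$, for $1\leqslant i\leqslant m$, has to travel in $\mathcal F$ from $s_i$ to $t_i$, and any two robots must stay at distance at least 2 at all times. We refer to the $2m$ distinct points $s_i,t_i$ as *positions*.

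We assume that every position $z$ has a *revolving area*: an open ball of radius 2 that contains the unit ball at $z$, and misses both $\mathcal O$ and the unit balls at all other positions. In terms of the centers $c_z$ of these areas, the assumption reads

$$\|z-c_z\|\leqslant1,\qquad \|z-c_y\|\geqslant3\ \ (y\ne z),\qquad \operatorname{dist}(c_z,\mathcal O)\geqslant2. \tag{1}$$

Let $\mathcal C_z$ and $\mathcal B_z$ be the open balls of radii 1 and 3 around $c_z$. We call $\mathcal C_z$ the *core* of $z$. By (1), the closure of every core lies in $\mathcal F$, and

$$\|c_z-c_y\|\geqslant 2\qquad(y\neq z). \tag{2}$$

So the cores are pairwise disjoint. Comparing volumes gives the *packing bound*: an open ball of radius $r$ contains fewer than $(r+1)^d$ centers.

We work in the real RAM model. A path consists of finitely many *arcs*, each of constant description complexity, and its *complexity* is the number of these arcs.

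### 2.2 Algorithm Overview

The robots travel one at a time, each along a free path that avoids the cores of the occupied positions. While the traveling robot is at $x$, the robot parked at position $z$ is placed at a point $\rho_z(x)$. Section 2.3 defines this point, Section 2.4 constructs the paths, and Section 2.5 combines the two.

### 2.3 Retraction

**Definition 1.** *Let $z$ be a position, let $x\notin\mathcal C_z$, and put $a=\|x-c_z\|$. The* retraction *of $z$ with respect to $x$ is*

$$\rho_z(x)=\begin{cases} z, & a\geqslant3,\\[2pt] c_z+(a-2)(z-c_z), & 2\leqslant a\leqslant3,\\[2pt] x+\dfrac2a\,(c_z-x), & 1\leqslant a\leqslant2.\end{cases}$$

The formulas agree at $a=3$ and at $a=2$, so $\rho_z$ is continuous. As $x$ approaches, the parked robot slides to $c_z$. It arrives when the two robots touch, and from then on it is pushed along the ray from $x$ through $c_z$.

**Lemma 1.** *We have $\|\rho_z(x)-c_z\|\leqslant\min\{1,|a-2|\}$ and $\|\rho_z(x)-x\|\geqslant2$. In particular, $\rho_z(x)\in\mathcal F$.*

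*Proof.* The first bound is read off the three formulas, using $\|z-c_z\|\leqslant 1$. For $a\geqslant2$ it gives $\|\rho_z(x)-x\|\geqslant a-(a-2)=2$. For $a\leqslant2$ this distance is exactly 2. ∎

It remains to separate the parked robots from each other.

**Proposition 1.** *If $y\ne z$ and $x\notin\mathcal C_y\cup\mathcal C_z$, then $\|\rho_z(x)-\rho_y(x)\|\geqslant2$.*

*Proof.* Write $p=\rho_z(x)$, $q=\rho_y(x)$, $a=\|x-c_z\|$ and $b=\|x-c_y\|$. By symmetry we may assume $a\geqslant b\geqslant1$. If $2\leqslant a\leqslant3$, then $\|p-z\|\leqslant3-a$, so (1) gives

$$\|p-c_y\|\geqslant a. \tag{3}$$

(i) *$a\geqslant3$.* Here $p=z$, and $\|p-q\|\geqslant\|z-c_y\|-\|q-c_y\|\geqslant3-1=2$.

(ii) *$2\leqslant b\leqslant a\leqslant3$.* By (3) and Lemma 1, $\|p-q\|\geqslant a-(b-2)\geqslant2$.

(iii) *$b\leqslant2\leqslant a\leqslant3$.* Now $c_y=(1-\frac b2)x+\frac b2q$, and $\|p-x\|\leqslant 2a-2$ by Lemma 1. Hence, by (3),

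$$a\leqslant\|p-c_y\|\leqslant(1-\tfrac b2)(2a-2)+\tfrac b2\|p-q\|.$$

This rearranges to $\frac b2\|p-q\|\geqslant b+(a-2)(b-1)\geqslant b$.

(iv) *$b\leqslant a\leqslant2$.* Now $c_z-x=\frac a2(p-x)$ and $c_y-x=\frac b2(q-x)$. Subtracting, and using (2) and $\|p-x\|=2$, we get

$$2\leqslant\|c_z-c_y\|=\big\|\tfrac{a-b}2(p-x)+\tfrac b2(p-q)\big\|\leqslant a-b+\tfrac b2\|p-q\|.$$

As $a\leqslant2$, we again have $\frac b2\|p-q\|\geqslant b$. ∎

The next lemma is needed only for the length bound.

**Lemma 2.** *The map $\rho_z$ is 1-Lipschitz on $\mathbb R^d\setminus\mathcal C_z$.*

*Proof.* Let $x=c_z-au$ and $x'=c_z-a'u'$, with unit vectors $u,u'$. If $a,a'\geqslant2$, then $\|\rho_z(x)-\rho_z(x')\|\leqslant|a-a'|\leqslant\|x-x'\|$. If $1\leqslant a,a'\leqslant2$, the images are $c_z+(2-a)u$ and $c_z+(2-a')u'$, so

$$\|\rho_z(x)-\rho_z(x')\|^2=(a-a')^2+(2-a)(2-a')\|u-u'\|^2\leqslant(a-a')^2+aa'\|u-u'\|^2=\|x-x'\|^2.$$

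Otherwise, split the segment $xx'$ at a point at distance 2 from $c_z$ and add the two estimates. ∎

### 2.4 Constructing a New Path

Let $\gamma_i$ be a path in $\mathcal F$ from $s_i$ to $t_i$. The positions occupied during the turn of $r_i$ are

$$Z_i=\{t_j:j<i\}\cup\{s_j:j>i\}.$$

By (1), both endpoints of $\gamma_i$ lie outside $\mathcal B_z$ for every $z\in Z_i$.

We construct $\gamma_i'$ as in [7]. Follow $\gamma_i$ until it first enters a core $\mathcal C_z$ with $z\in Z_i$, say at $p$. Go along a shortest great-circle arc of $\partial\mathcal C_z$ to the point $q$ where $\gamma_i$ leaves $\mathcal C_z$ for the last time. Continue from $q$ in the same way. Each core is handled at most once.

**Lemma 3.** *The path $\gamma_i'$ lies in $\mathcal F$, avoids $\mathcal C_z$ for all $z\in Z_i$, and is at most $\pi/2$ times as long as $\gamma_i$.*

*Proof.* Each sphere $\partial\mathcal C_z$ lies in $\mathcal F$. It meets no core, because the cores are open and disjoint. An inserted arc has length at most $\frac\pi2\|p-q\|$, and the subpath it replaces has length at least $\|p-q\|$. ∎

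### 2.5 The Algorithm

Compute the revolving areas and the paths $\gamma_i$. If some $\gamma_i$ does not exist, report that there is no solution. Otherwise construct the paths $\gamma_i':[0,1]\to\mathcal F$ and output $\pi_1,\dots,\pi_m:[0,m]\to\mathcal F$, where for $1\leqslant i\leqslant m$ and $\tau\in[0,1]$,

$$\pi_j(i-1+\tau)=\begin{cases}\rho_{t_j}(\gamma_i'(\tau)),& j<i,\\ \gamma_i'(\tau),& j=i,\\ \rho_{s_j}(\gamma_i'(\tau)),& j>i.\end{cases} \tag{4}$$

By Lemma 3 these points are well defined. Since $\rho_z(s_i)=\rho_z(t_i)=z$ for $z\in Z_i$, consecutive turns fit together, and $\pi_j$ is a continuous path from $s_j$ to $t_j$. Lemmas 1 and 3 keep all robots in $\mathcal F$. Lemma 1 separates the traveling robot from the parked ones, and Proposition 1 separates the parked ones from each other. The algorithm is therefore correct and complete.

## 3 Concrete Methods

Three operations are treated as black boxes in the general analysis. Here we implement them for $d=2$.

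### 3.1 Finding Revolving Areas

The Voronoi diagram of the obstacle edges and vertices has $O(n)$ straight and parabolic edges, and can be computed in $O(n\log n)$ time [10]. A vertical decomposition of this diagram together with the obstacle edges, computed within the same time bound, cuts $\mathcal W$ into $O(n)$ cells of constant complexity. On the closure of each cell, the distance to $\mathcal O$ is the distance to one known edge or vertex.

For a position $z$ we seek a point $c$ with $\|c-z\|\leqslant1$, $\operatorname{dist}(c,\mathcal O)\geqslant2$, and $\|c-y\|\geqslant3$ for all positions $y\ne z$. Only positions within distance 4 of $z$ matter, and we list them in $O(m)$ time. There are $O(1)$ of them, since by (1) the positions are at least 2 apart. In each closed cell we thus solve a system of $O(1)$ polynomial inequalities of bounded degree in two variables, which takes constant time. The total time is $O(n\log n+m(n+m))$.

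### 3.2 Finding Original Paths

We use the following result [6]. For a unit disc among polygonal obstacles of complexity $n$, one can compute a shortest free path between two given points, or determine that there is none, in $O(n^2)$ time. The path is simple, and consists of $O(n)$ line segments and unit-radius circular arcs centered at obstacle vertices.

### 3.3 Computing Intersections

The Bentley–Ottmann sweep [3] computes the arrangement of $N$ segments and circular arcs with $X$ intersections in $O((N+X)\log N)$ time. We apply it to a shortest path $\gamma_i$ together with the circles $\partial\mathcal C_z$ and $\partial\mathcal B_z$, $z\in Z_i$. By the packing bound, the circles meet each other $O(m)$ times. If $\gamma_i$ meets them $J_i$ times, the sweep takes $O((n+m+J_i)\log(n+m))$ time.

The path $\gamma_i'$ runs along edges of this arrangement, using each at most once. Tracing it yields its $O(m+J_i)$ intersections with the circles.

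## 4 General Analysis

We use the parameters of [7], dropping their arguments $n,m$.

- $M$ is the time needed to find all revolving areas.
- $F$ is the time needed to find $\gamma_1,\dots,\gamma_m$.
- $K$ and $L$ bound the total complexity and the total length of these paths.
- $I$ bounds the number of intersections of $\gamma_i$ with $\partial\mathcal C_z$ and of $\gamma_i'$ with $\partial\mathcal B_z$, summed over all $i$ and all $z\in Z_i$. As in [7], only intersections at which the path enters or leaves the ball are needed.
- $Q$ is the time needed to compute these intersections.

**Theorem 1.** *For $m$ unit-ball robots with revolving areas in a polyhedral workspace in $\mathbb R^d$, the algorithm computes a collision-free motion, or correctly reports that none exists, in time*

$$O(M+F+Q+I\log I+K+m).$$

*The output paths have total complexity $O(K+I)$ and total length at most $\frac\pi2\,4^dL$.*

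The length bound is $O(L)$, and so implies the bound $O(L+I)$ of [7].

*Proof.* Correctness was shown in Section 2.5. Sort the intersections of each $\gamma_i$ with the spheres $\partial\mathcal C_z$ along the path, recording the last exit from each core. One scan then produces $\gamma_i'$. Next, sort the intersections of $\gamma_i'$ with the spheres $\partial\mathcal B_z$ and cut its arcs there. Over all $i$, this gives $O(K+I)$ pieces within the stated time.

Scan the pieces of each $\gamma_i'$, maintaining the set of $z\in Z_i$ for which $\mathcal B_z$ has been entered and not yet left. By the packing bound this set has size $O(1)$. For each piece $e$ and each $z$ in the set, append $\rho_z\circ e$ to the path of the robot parked at $z$. This adds $O(1)$ arcs, because $\rho_z$ is given by three fixed algebraic formulas. All other parked robots are at rest and need no work. Finally, represent each maximal period of rest by one constant arc. The output has $O(K+I+m)$ arcs and is written in time proportional to its size. Since $K\geqslant m$, its complexity is $O(K+I)$.

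During the turn of $r_i$, the robot parked at $z$ moves only while $r_i$ is in $\mathcal B_z$. By Lemma 2, it travels no farther than $r_i$ does inside $\mathcal B_z$. Every point lies in at most $4^d-1$ of these balls, so all robots together travel at most $4^d$ times the length of $\gamma_i'$ during this turn. Summing over $i$ and applying Lemma 3 gives the length bound. ∎

## 5 The Case of Shortest Paths in $\mathbb{R}^2$

Only the numbers $J_i$ of Section 3.3 remain to be bounded.

**Lemma 4.** *A shortest free path $\gamma$ with $k$ arcs meets the circles $\partial\mathcal C_z$ and $\partial\mathcal B_z$, over all positions $z$, a total of $O(k+m)$ times.*

*Proof.* No center $c_z$ is an obstacle vertex, so an arc meets each circle at most twice. It therefore suffices to count the pairs $(e,z)$ in which the arc $e$ meets the closed disc $\overline{\mathcal B_z}$. By the packing bound, there are $O(k)$ pairs in which $e$ has an endpoint within distance 5 of $c_z$. These include all pairs with $e$ circular, as a circular arc has diameter at most 2.

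Fix $z$. In each remaining pair, $e$ is a segment. Choose $x_e\in e\cap\overline{\mathcal B_z}$, and note that $e$ extends by more than 2 on both sides of $x_e$. We claim that the points $x_e$ are at least 1 apart. Then $\overline{\mathcal B_z}$ contains only $O(1)$ of them, and the lemma follows.

Suppose that $\|x_e-x_f\|<1$ with $e\ne f$, and let $w$ be the orthogonal projection of $x_e$ onto the line of $f$. Then $w$ is at distance less than 1 from both $x_e$ and $x_f$, so $f$ extends by more than 1 on both sides of $w$.

The segment $x_ew$ lies in $\mathcal F$. Otherwise some $o\in\mathcal O$ is at distance less than 1 from it. The point $v$ of the segment nearest to $o$ is not an endpoint, since both endpoints are free. Hence $o-v$ is parallel to $f$. But then $w+(o-v)$ is a point of $f$ at distance $\|v-w\|<1$ from $o$, which is impossible.

Thus $x_e$ and $w$ are joined by a free path of length less than 1. The part of $\gamma$ between them passes through an endpoint of $e$, and so has length more than 2. This contradicts the minimality of $\gamma$. ∎

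**Theorem 2.** *For $m$ unit-disc robots with revolving areas among polygonal obstacles of complexity $n$, a collision-free motion can be computed, or shown not to exist, in $O(n^2m+m(m+n)\log(m+n))$ time. The paths have total complexity $O(nm+m^2)$. Their total length is at most $8\pi L$, where $L$ is the total length of the $m$ individual shortest paths.*

*Proof.* Lemma 4 gives $J_i=O(n+m)$. By Section 3 we may take

$$M=O(n\log n+m(n+m)),\qquad F=O(n^2m),\qquad K=O(nm),$$

$$I=O(m(n+m)),\qquad Q=O(m(n+m)\log(n+m)).$$

Now apply Theorem 1. ∎

Every solution has total length at least $L$, so the output is an $8\pi$-approximation of the optimum.

## 6 Conclusions and Further Research

Lemma 1 and Proposition 1 use only the axioms of a norm, and the unit sphere of any norm on $\mathbb R^d$, $d\geqslant2$, is path-connected. Hence (4) also gives a collision-free motion for translating copies of any centrally symmetric convex body, where the revolving areas are copies scaled by 2, provided each robot can reach its target on its own. This settles feasibility for one class of the other robot shapes asked about in [7].

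We have not optimized the constant $8\pi$. It would also be interesting to know whether a similarly simple rule exists for balls of different radii.

## References

1. Adler, A., de Berg, M., Halperin, D., Solovey, K.: Efficient multi-robot motion planning for unlabeled discs in simple polygons. IEEE Trans. Autom. Sci. Eng. 12(4) (2015). arXiv:1312.1038
2. Agarwal, P.K., Geft, T., Halperin, D., Taylor, E.: Multi-robot motion planning for unit discs with revolving areas. In: ISAAC 2022, LIPIcs 248, 35:1–35:20. arXiv:2210.00123
3. Bentley, J.L., Ottmann, T.A.: Algorithms for reporting and counting geometric intersections. IEEE Trans. Comput. C-28(9), 643–647 (1979)
4. Farhana, T., Filtser, O., Goldshtein, S.: Unlabeled multi-robot motion planning with improved separation trade-offs. arXiv:2603.19502 (2026). A shorter version appeared in SoCG 2026
5. Hopcroft, J.E., Schwartz, J.T., Sharir, M.: On the complexity of motion planning for multiple independent objects; PSPACE-hardness of the "warehouseman's problem". Int. J. Robot. Res. 3(4), 76–88 (1984)
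6. Hershberger, J., Guibas, L.J.: An $O(n^2)$ shortest path algorithm for a non-rotating convex body. J. Algorithms 9(1), 18–46 (1988)
7. Solomon, I., Halperin, D.: Motion planning for multiple unit-ball robots in $\mathbb R^d$. In: WAFR 2018. arXiv:1807.05428
8. Solovey, K., Yu, J., Zamir, O., Halperin, D.: Motion planning for unlabeled discs with optimality guarantees. In: Robotics: Science and Systems (2015). arXiv:1504.05218
9. Spirakis, P.G., Yap, C.K.: Strong NP-hardness of moving many discs. Inf. Process. Lett. 19(1), 55–59 (1984)
10. Yap, C.K.: An $O(n\log n)$ algorithm for the Voronoi diagram of a set of simple curve segments. Discrete Comput. Geom. 2, 365–393 (1987)
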